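\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Max}{\underline{Max}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title{On the simplification of singularities and the vertex of the tangent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
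\keywords{Multiplicity, Hilbert Samuel function, tangent cone, excellent schemes.}

\begin{document}

\begin{abstract}
Let $X$ be a pure dimensional excellent scheme, and let $D(x)$ be the dimension of the vertex of the reduced geometric tangent cone at $x$. Set $d=\dim\calo_{X,x}$. A theorem of Villamayor lowers the multiplicity near $x$ by blowing up equimultiple centers, provided this can be done in all dimensions below $d$. It requires that $D(x)<d$, that $\calo_{X,x}$ contain a field, and that $k(x)$ be perfect.

We prove that if $D\le r$ on the locus of highest multiplicity, then the inductive assumption is needed only up to dimension $r$. The conclusion is global, and both conditions on the local ring are removed. The bound $r$ is optimal. For $r\le 2$ the result is unconditional, in any dimension and in any characteristic, equal or mixed. We also prove the corresponding theorem for the Hilbert Samuel function.
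\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{parrafo}
All schemes in this paper are noetherian, excellent and of finite dimension. We call a scheme {\em pure dimensional} if its local rings are equidimensional. Let $X$ be such a scheme, let $e$ be its highest multiplicity, and let $\Max\mult_X$ be the closed set where $e$ is attained. A {\em simplification} of $X$ is a sequence of blow ups
\[
X\leftarrow X_1\leftarrow\dots\leftarrow X_l
\]
at regular centers formed by points of multiplicity $e$, such that $X_l$ has no point of multiplicity $e$. (A regular connected component of $X_{red}$ is allowed as a center, and blowing it up deletes it.) Repeated simplification resolves the singularities of a variety. Consider the following statement.

\medskip
\noindent SPM($r$): {\em every pure dimensional scheme of dimension at most $r$ that contains a field has a simplification.}
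\medskip

Given $x\in X$, extend the scalars of the tangent cone $C_{X,x}$ to an algebraic closure of $k(x)$. Let $D'(x)$ be the dimension of the largest linear subspace acting on this cone by translations. Let $D(x)$ be the same number for the underlying reduced cone. Then
\[
D'(x)\le D(x)\le\dim\calo_{X,x}.
\]

Suppose that $\calo_{X,x}$ has dimension $d$ and contains a field, that $k(x)$ is perfect, and that $(C_{X,x})_{red}$ is not regular. The Main Theorem of Villamayor's paper \cite{V2} says that SPM($d-1$) then yields a simplification locally at $x$. His condition on the cone amounts to $D(x)\le d-1$. We show that the dimension which governs the problem is $D(x)$.
\end{parrafo}

\begin{theorem}\label{main} {\bf (Main Theorem)}
Assume {\rm SPM($r$)}. Let $X$ be any pure dimensional excellent scheme.
\begin{enumerate}
\item If $D(x)\le r$ at every closed point of $\Max\mult_X$, then $X$ has a simplification. Its centers can be chosen normally flat.
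\item If $D(x)\le r$ at a point $x\in X$, then some Zariski neighborhood of $x$, whose highest multiplicity is that of $x$, has a simplification.
\end{enumerate}
\end{theorem}

Villamayor's theorem is contained in (2), with $r=d-1$. Here the residue fields are arbitrary, and $X$ need not contain a field. Since SPM($2$) follows from the resolution of excellent surfaces, we obtain a statement with no inductive assumption.

\begin{corollary}\label{two}
A pure dimensional excellent scheme $X$, of any dimension and any characteristic, has a simplification if $D(x)\le2$ at the closed points of $\Max\mult_X$.
\end{corollary}

\begin{parrafo}{\bf The Hilbert Samuel function.}
For a local ring $(A,\m)$ set
\[
H_A=\sum_j\dim(\m^j/\m^{j+1})\,q^j,\qquad P_A=(1-q)^{\dim A}H_A\in\mathbb Z[q].
\]
The multiplicity is $e(A)=P_A(1)$, and $P_A=1$ exactly when $A$ is regular. We order series lexicographically, starting with the constant term. Multiplication by a power of $1-q$ preserves this order. Write $P_X(x)$ for the polynomial of $\calo_{X,x}$, and put $P_X=0$ outside $X$.

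It is pointed out in \cite{V2} that no analogue of the inductive theorem was known for normal flatness. The next result provides one.
\end{parrafo}

\begin{theorem}\label{HS}
Assume {\rm SPM($r$)}. Let $X$ be pure dimensional, and let $P$ be a value of $P_X$ whose level set is closed (for instance, the highest value). If $D'(x)\le r$ at the closed points of this set, then the value $P$ can be eliminated by finitely many blow ups at regular centers included in the successive level sets of $P$.
\end{theorem}

The assumption in these theorems cannot be weakened.

\begin{proposition}\label{opt}
Fix $d\ge r$. If the conclusion of Theorem \ref{main}{\rm(1)} holds for all $X$ of dimension $d$, then {\rm SPM($r$)} holds.
\end{proposition}

Thus extending Corollary \ref{two} to $D\le3$ is equivalent to SPM($3$), which we do not settle. We also make no claim that our sequences are canonical, or that their exceptional divisors have normal crossings.

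\begin{parrafo}{\bf Related results.}
The closest result to Theorem \ref{HS} is due to Cossart, Jannsen and Saito \cite[Theorem 6.28]{CJS}. They treat the case $D'\le 2$ in any dimension, canonically and with a boundary, when the residue characteristics are zero or at least $\frac12\dim X+1$. We use only their theorem for surfaces, and we need no condition on the characteristic.

In characteristic $p$ the top locus cannot always be represented on a {\em regular} scheme of lower dimension \cite{BGV}. See \cite{Sch} for cases in which the methods of characteristic zero apply, and \cite{KM} for ambient dimension three. Giraud \cite{G} introduced subschemes of maximal contact that may be singular, and Villamayor \cite{V1,V2} approximates a scheme by a complete intersection. Section 3 builds on both ideas. A conditional result of another kind, which deduces principalization from desingularization, appears in \cite{CPS}.
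\end{parrafo}

\begin{parrafo}
Section 2 shows that bounds on $D$ and $D'$ are stable under generization and blowing up. In Section 3 a problem of order reduction is converted into the simplification of a complete intersection of the least expected dimension. Section 4 expresses the Hilbert Samuel stratum of a complete local ring as such a problem, and Section 5 passes from complete local rings to schemes.

In mixed characteristic, Section 4 applies only to a truncated problem, in which $p$ is divisible by a high power of an auxiliary divisor. Section 6 proves that a finite number of truncated problems suffices. The results stated above are deduced in Section 7.
\end{parrafo}

\section{Tangent cones, standard bases, and blow ups}

The results needed later are Propositions \ref{mono} and \ref{std}. What they say about the Hilbert Samuel function goes back to Hironaka \cite{H70}, and we include proofs because the same argument handles the multiplicity. Set $\tau(x)=\dim\calo_{X,x}-D(x)$ and $\tau'(x)=\dim\calo_{X,x}-D'(x)$. The letter $t$ always denotes a local equation of the exceptional divisor of a single blow up.

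\begin{parrafo}\label{facts}
We use the following classical results. Here $X$ is pure dimensional, $Y\subset X$ is regular, and $x\in Y$. General references are \cite{CJS} and \cite{HIO}.

(A) The functions $e$ and $P_X$ are upper semi-continuous and take finitely many values. The center $Y$ is normally flat if and only if $P_X$ is locally constant on $Y$. In that case $P_X$ does not increase under the blow up at $Y$ \cite{B,Si}. If $Y$ is equimultiple, then $e$ does not increase \cite{D,O}. A flat local homomorphism with regular closed fiber preserves $e$, $P$, $\tau$ and $\tau'$, since on graded rings it extends scalars and adds variables.

(B) Let $N$ be the fiber at $x$ of the normal cone of $Y$. The inclusion $C_{X,x}\subset N\times T_{Y,x}$ is an equality of schemes if and only if $Y$ is normally flat at $x$ \cite{H64}. It is an equality of sets if $Y$ is equimultiple at $x$ (Hironaka--Schickhoff, see \cite{L}).

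(C) Let $X=V(I)$ in a regular scheme. Elements $f_i\in I$ of orders $n_i$ form a {\em standard basis} at $x$ if their initial forms define $C_{X,x}$. The center $Y$ is normally flat at $x$ if and only if there is a standard basis with $f_i\in I_Y^{n_i}$, and this basis can be taken minimal. For any such basis the initial forms along $Y$ define the normal cone, and the $f_i/t^{n_i}$ define the strict transform of $X$ over $x$ \cite{H64}.

(D) In a formally equidimensional local ring $(A,\m)$, an $\m$-primary ideal of multiplicity $e(A)$ is a reduction of $\m$ \cite{R}.
\end{parrafo}

\begin{lemma}\label{slice}
Let $(A,\m)$ be pure dimensional, let $a\in\m$ be a non-zero divisor, and set $\overline A=A/aA$.
\begin{enumerate}
\item $e(A)\le e(\overline A)$. If equality holds, then $\tau(A)\ge\tau(\overline A)$.
\item $P_A\le P_{\overline A}$. If equality holds, then $\tau'(A)\ge\tau'(\overline A)$.
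\item Let $A=R/I$, where $(R,\mathfrak n)$ is regular and $a$ is a regular parameter of $R$. Suppose that elements $f_i\in I\cap\mathfrak n^{n_i}$ induce a standard basis, of orders $n_i$, of the image of $I$ in $R/aR$. Then they form a standard basis of $I$, and $P_A=P_{\overline A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a^*$ be the class of $a$ in $\m/\m^2$.

(1) We may assume that the residue field is infinite. Lift generators of a minimal reduction of $\m\overline A$ to $u_2,\dots,u_d$. Then $e(\overline A)=e(\langle a,u\rangle)\ge e(A)$. If equality holds, $\langle a,u\rangle$ is a reduction of $\m$ by (D). So $a^*$ vanishes on no component of the tangent cone $C$ of $A$, which is equidimensional. On the blow up of $\m$, the divisor of $a/t$ therefore has no exceptional component, and its support is the strict transform of $V(a)$. Hence the tangent cone of $\overline A$ has support $C\cap V(a^*)$, and $D(\overline A)\ge D(A)-1$.

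(2) The maps $a:A/\m^j\to A/\m^{j+1}$ give
\[
H_{\overline A}/(1-q)=H_A+\sum_j\operatorname{length}\big((\m^{j+1}:a)/\m^j\big)\,q^j .
\]
This proves the inequality. Equality means that $(\m^{j+1}:a)=\m^j$ for all $j$. Then $\gr\overline A=\gr A/\langle a^*\rangle$, so $D'(\overline A)\ge D'(A)-1$.

(3) Put $I_j=\sum_i\mathfrak n^{j-n_i}f_i$. By hypothesis any $g\in I\cap(\mathfrak n^j+aR)$ can be written as $g_0+ag_1$ with $g_0\in I_j$. Here $g_1\in I$, because $a$ is a non-zero divisor in $A$. If $g\in\mathfrak n^j$ then $g_1\in\mathfrak n^{j-1}$, so $I\cap\mathfrak n^j=I_j$ by induction. Next let $ac\equiv g$ modulo $\mathfrak n^j$, with $g\in I$. Then $a(c-g_1)\in\mathfrak n^j$, so $c\in I+\mathfrak n^{j-1}$. Thus equality holds in (2).
\end{proof}

\begin{parrafo}\label{steps}
Let $X'$ be the blow up at a normally flat center $Y$, and let $y\in X'$ lie over $x\in Y$. Write $N=\Spec k[U]/J$ as in (B), with $k=k(x)$. Let $\p\subset k[U]$ be the homogeneous prime of $y$, let $K$ be its residue field, and let $v\in N(K)$ be the tautological point. We pass from $\calo_{X',y}$ to $\calo_{N_K,v}$ in two steps.

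(i) By normal flatness, $t$ and a regular system of parameters of $\calo_{Y,x}$ give a regular sequence in $\calo_{X',y}$. The quotient is $\calo_{\mathbb P(N),y}$, and $\calo_{N,\p}$ is essentially smooth over it.

(ii) Let $B$ be the localization of $k[U]_\p[\xi]/J(U+\xi)$ at $\langle\p,\xi\rangle$. It is essentially smooth over $\calo_{N,\p}$ through $U\mapsto U+\xi$, and it is flat over $k[U]_\p$. So a regular system of parameters of $k[U]_\p$ is a regular sequence in $B$. The quotient is $\calo_{N_K,v}$.
\end{parrafo}

\begin{proposition}\label{mono}
Let $y$ be a point over $x$ in the blow up at a normally flat center, or a generization of $x$. If $e(y)=e(x)$, then $\tau(y)\ge\tau(x)$. If $P(y)=P(x)$, then $\tau'(y)\ge\tau'(x)$.
\end{proposition}

\begin{proof}
We treat $e$ and $\tau$, and indicate the changes for $P$ and $\tau'$ in brackets.

For a blow up, \ref{steps} and Lemma \ref{slice} give
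\[
e(y)\le e(\calo_{N_K,v})\le e(\calo_{N_K,0})=e(x),
\]
and likewise for $P$. In the case of equality, $\tau(y)\ge\tau(\calo_{N_K,v})$, and the line through $v$ is equimultiple [normally flat] in $N_K$. By (B), translation by $v$ preserves the support of $N_K$ [the scheme $N_K$]. So $\tau(\calo_{N_K,v})=\tau(\calo_{N_K,0})=\tau(x)$.

For a generization, a saturated chain of primes reduces us to the case in which the closure $Y$ of $y$ in $\Spec\calo_{X,x}$ is a curve. Blowing up closed points on $Y$, and using the first case and (A), we may assume that $Y$ is regular. By (B), every component of the normal cone dominates $Y$ [the normal cone is flat over $Y$]. Extend $\calo_{Y,x}$ to a discrete valuation ring over whose quotient field the subspace defining $D(y)$ is rational. The closure of this subspace is a subbundle. It preserves the support of the normal cone [the normal cone], because the generic fiber is dense [schematically dense]. Restricting to the closed fiber and using (B), we get $D(x)\ge D(y)+1$ [$D'(x)\ge D'(y)+1$].
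\end{proof}

\begin{parrafo}\label{stable}
Suppose that $D\le r$ at the closed points of a closed set $\Sigma$ on which $e$ is constant. By the proposition, $D(y)+\dim\overline{\{y\}}\le r$ for all $y\in\Sigma$. In particular $\dim\Sigma\le r$. Moreover, after a normally flat blow up, $D\le r$ at the points over $\Sigma$ with the same multiplicity. The same statements hold for $D'$ and $P$.
\end{parrafo}

\begin{proposition}\label{std}
Let $\{f_i\}$ be a standard basis of $X$ at $x$, of orders $n_i$.
\begin{enumerate}
\item Let $Y\ni x$ be regular, with $f_i\in I_Y^{n_i}$. Let $y$ be a point over $x$ in the ambient blow up, with $\ord_y(f_i/t^{n_i})\ge n_i$ for all $i$. Then the $f_i/t^{n_i}$ form a standard basis of $X'$ at $y$, of orders $n_i$, and $P_{X'}(y)=P_X(x)$.
\item Let $y$ be a generization of $x$ with $\ord_yf_i\ge n_i$ for all $i$. Then the $f_i$ form a standard basis at $y$, of orders $n_i$, and $P_X(y)=P_X(x)$.
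\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (C) we are in the setting of \ref{steps}, and $J$ is generated by the initial forms $f_i^*$. Restriction to the fiber over $x$ shows that $\ord_\p f_i^*\ge n_i$. So $f_i^*(U+\xi)\in\langle\p,\xi\rangle^{n_i}$, and hence $f_i^*(v+\xi)=f_i^*(\xi)$. These forms are a standard basis of $N_K$ at $v$, where $P$ takes the value $P_X(x)$. Now apply Lemma \ref{slice}(3), first to step (ii) and then to step (i). Standard bases descend along the smooth maps involved.

(2) Order does not decrease under specialization. As in the previous proof, (1) therefore reduces us to the case in which $y$ is the generic point of a regular curve. Then (C) and (A) apply.
\end{proof}

\begin{lemma}\label{finite}
Fix $d$.
\begin{enumerate}
\item There is no infinite strictly decreasing sequence of polynomials $P_A$ with $\dim A\le d$.
\item Given $P$, there is an integer $b$ such that every monomial ideal whose quotient has Hilbert series $P/(1-q)^j$, with $j\le d$, is generated in degrees less than $b$.
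\end{enumerate}
\end{lemma}

\begin{proof}
Antichains of monomial ideals in a fixed polynomial ring are finite \cite{Mac}. So every infinite sequence of such ideals has indices $i<j$ with $M_i\supset M_j$.

In (1) the embedding dimensions are bounded. Passing to initial ideals, the series $P_A/(1-q)^d$ therefore come from monomial ideals in one polynomial ring, and an inclusion $M_i\supset M_j$ contradicts the decrease. In (2), discard the variables that belong to the ideal. For each $j$ the number of remaining variables is fixed, and the ideals form an antichain.
\end{proof}

\section{From weighted equations to a complete intersection}

Here $k$ is any field, $R=k[[x_1,\dots,x_n]]$ and $W=\Spec R$. Our aim is Theorem \ref{core}. The Hasse derivatives are defined by $f(x+\xi)=\sum\Delta^\alpha f\,\xi^\alpha$. The {\em exceptional ideal} $\cE$ of a sequence of blow ups is the product of the pull backs of the ideals of all its centers. We write $\eps$ for a local generator of $\cE$.

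The next lemma is a form of Giraud's lemma on derivatives and blow ups \cite{G}.

\begin{lemma}\label{taylor}
Let $W'\to W$ be a sequence of blow ups at regular centers, let $y\in W'$, and set $O=\calo_{W',y}$. There is an automorphism $\Phi$ of $O[[\xi]]$ which fixes $\xi$, is the identity modulo $\xi$, and maps $f\in R$ to $f(x+\eps\xi)$. If $f\in R$ and $f'=f/\eps^m\in O$, then
\begin{equation}\label{psi}
\Psi(f'):=\sum_\alpha\eps^{|\alpha|-m}\,\Delta^\alpha f\ \xi^\alpha
\end{equation}
is the product of $\Phi(f')$ by a unit. In particular it lies in $O[[\xi]]$ and has the same order as $f'$.
\end{lemma}

\begin{proof}
We construct $\Phi:O\to O[[\xi]]$ by induction, with $\Phi(\eps)/\eps$ a unit. Suppose it is given at the preceding local ring $O_0$. Choose $t$ in the ideal $I_Y$ of the center, and substitute $t\xi$ for $\xi$. We get $\Phi:O_0\to O[[\xi]]$ with $\Phi(a)\in a+t\langle\xi\rangle$. Hence $\Phi(t)/t$ is a unit, and $\Phi(a)/\Phi(t)\in a/t+\langle\xi\rangle$ for $a\in I_Y$. So $\Phi$ extends to $O_0[I_Y/t]$, and then to $O$. Its extension to $O[[\xi]]$ induces the identity on the $\xi$-adic graded ring, so it is an automorphism.
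\end{proof}

\begin{parrafo}\label{family}
A {\em weighted family} is a finite set $\cG=\{(f_i,n_i)\}$, with $f_i\in R$ of order at least $n_i\ge1$. Set
\[
\Sing\cG=\{y:\ord_yf_i\ge n_i\text{ for all }i\}.
\]
A sequence of blow ups is {\em permissible} if each center is regular and lies in the singular locus of the current transform $\cG'=\{(f_i/\eps^{n_i},n_i)\}$. Let $f_i^*$ be the part of $f_i$ of degree $n_i$, and consider the subspace
\[
L=\{v\in\overline k^{\,n}: f_i^*(U+v)=f_i^*(U)\text{ for all }i\}.
\]

We view $W$ as $W\times0$ inside $W\times\mathbb A^m$, and blow up the same centers there. Near $W'$ the result is locally $W'\times\mathbb A^m$, with coordinates $v_i'=v_i/\eps$.
\end{parrafo}

\begin{theorem}\label{core}
There is a local scheme $Z\subset W\times\mathbb A^m$, a complete intersection of dimension $\dim L$ and of multiplicity, say, $\mu$, with the following property. After any permissible sequence, the strict transform $Z'$ has multiplicity at most $\mu$, with equality exactly at the points of $\Sing\cG'$.

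Consequently, if {\rm SPM($\dim L$)} holds, every permissible sequence can be continued until $\Sing\cG'=\emptyset$.
\end{theorem}

Cutting by hypersurfaces of contact is not enough for this, as it can enlarge the top locus. For example, the section of $z^2=uw$ by $w=0$ is a double line. The variables $v_i$ keep the information that would be lost.

\begin{proof}
{\em Construction.} By (\ref{psi}), we may add to $\cG$ the pairs $(\Delta^\alpha f_i,n_i-|\alpha|)$ with $|\alpha|<n_i$, without changing $\Sing\cG'$ along any permissible sequence. After this, $L$ is the set of common zeros of the $f_i^*$.

Rename the coordinates as $u_1,\dots,u_s,z_1,\dots,z_c$, so that $u$ maps $L$ isomorphically onto $\overline k^{\,s}$. Then $k[z]$ is finite over the graded subalgebra generated by the $f_i^*(0,z)$. Choose a homogeneous system of parameters of this subalgebra. It gives weighted homogeneous polynomials $g_1,\dots,g_c$ in the $f_i$, of weights $m_1,\dots,m_c$, such that the forms $g_j^*(0,z)$ have no common zero except the origin. Add the pairs $(g_j,m_j)$ and their derivatives to $\cG$. Again the singular loci do not change, and each derivative of positive weight of a pair in $\cG$ is a scalar multiple of a pair in $\cG$.

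Take one variable $v_i$ for each pair $(f_i,n_i)$ of the enlarged family, and set
\[
Z=V\big(g_j,\ v_i(v_i^{n_i}-f_i)\big),\qquad Z_0=V(g_j,\ v_i),\qquad Z_1=V(g_j,\ v_i^{n_i}-f_i).
\]
These schemes are local and finite over $k[[u]]$. In each case the initial forms of the equations are a regular sequence. So the equations form standard bases, the dimension is $s$, and the multiplicities are
\[
\mu_0=\prod m_j,\qquad \mu_1=\mu_0\prod n_i,\qquad \mu=\mu_0\prod(n_i+1).
\]

{\em Points of $\Sing\cG'$.} By Proposition \ref{std} and induction, at any such point the transformed equations are standard bases of $Z'$, $Z_0'$ and $Z_1'$. The multiplicities there are $\mu$, $\mu_0$ and $\mu_1$.

The multiplicity of $Z'$ is a combination, with fixed positive coefficients, of those of its irreducible components. By induction and \ref{facts}(A), each component has at most its initial multiplicity at every point, with equality wherever $Z'$ has multiplicity $\mu$. Indeed, this statement makes the next center equimultiple for each component. In particular $\mu$ bounds the multiplicity of $Z'$.

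{\em Points of multiplicity $\mu$.} Let $y\in Z'$ be such a point. By the last paragraph, $Z_0'$ and $Z_1'$ have multiplicities $\mu_0$ and $\mu_1$ at $y$. So $y\in W'$, and we write $(O,\m)$ for $\calo_{W',y}$. If the sequence is not empty, then by induction the image of $y$ at the preceding stage lies in the singular locus. By (C), the local rings of $Z_0'$ and $Z_1'$ at $y$ are thus
\[
A_0=O/\langle g_j'\rangle,\qquad A_1=A_0[v']/\langle v_i'^{\,n_i}-f_i'\rangle,
\]
and all the $f_i'$ vanish at $y$. As $A_1$ is free of rank $\prod n_i$ over $A_0$, the ideal $\m A_1$ has multiplicity $\mu_1$. By (D), each $v_i'$ is integral over it. Integral closures contract along $A_0\subset A_1$, so
\begin{equation}\label{intcl}
f_i'\in\overline{\m^{n_i}A_0}.
\end{equation}

It remains to lift (\ref{intcl}) to $O$. In Lemma \ref{taylor} keep only the $c$ variables $\xi$ that correspond to $z$, and set
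\[
B=O[[\xi]]/\langle\Psi(g_1'),\dots,\Psi(g_c')\rangle .
\]
Then $\Phi$ identifies $A_0[[\xi]]$ with $B$, so $e(B)=\mu_0$.

Since all elements of $\cG'$ vanish at $y$, the series $\Psi(g_j')$ has no term of degree less than $m_j$ modulo $\m$. Its part of degree $m_j$ is $\sum_{|\alpha|=m_j}\Delta^\alpha g_j(y)\,\xi^\alpha$. These $c$ forms have no common zero except the origin, because this is an open condition on $W$ which holds at the closed point. Hence $B/\m B$ has length $\mu_0$. It follows that $B$ is Cohen--Macaulay and faithfully flat over $O$, and that $\m B$ has multiplicity $\mu_0$. By (D), $\m B$ is a reduction of the maximal ideal $\m_B$. Therefore
\[
\overline{\m_B^{\,l}}\cap O=\overline{\m^l}=\m^l\quad\text{for all }l.
\]

By (\ref{intcl}), $\Psi(f_i')\in\overline{\m_B^{\,n_i}}$. Argue by induction on $n_i$. The coefficient of $\xi^\alpha$ in $\Psi(f_i')$, for $0<|\alpha|<n_i$, then lies in $\m^{n_i-|\alpha|}$. So the constant term $f_i'$ lies in $\overline{\m_B^{\,n_i}}\cap O=\m^{n_i}$. Hence $y\in\Sing\cG'$.

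Finally, if $\Sing\cG'\ne\emptyset$, what we have proved shows step by step that a simplification of $Z'$ is permissible, and that it empties the singular locus.
\end{proof}

\section{On the Hilbert Samuel stratum of a complete local ring}

We now describe Hilbert Samuel strata by weighted families. In equal characteristic this is an idealistic presentation in the sense of Hironaka \cite{H77}, obtained by formal division as in \cite{BM}. The proof below also covers imperfect residue fields, and a truncated problem in mixed characteristic.

\begin{parrafo}\label{data}
A {\em datum} $\cD$ on a pure dimensional scheme $X$ consists of:
\begin{itemize}
\item pure dimensional closed subschemes $X^0=X,X^1,\dots,X^l$, called its {\em members};
\item non-zero polynomials $P_0,\dots,P_l$ such that $\{y:P_{X^j}(y)=P_j\text{ for all }j\}$ is closed;
\item a locally principal ideal $\h\subset\calo_X$.
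\end{itemize}
Its {\em locus} $\Sigma$ is the intersection of that closed set with $V(\h)$. The datum is {\em plain} if $\h=0$.

A center is {\em permissible} if it is regular and lies in $\Sigma$. The transform of $\cD$ consists of the strict transforms of the members, the same $P_j$, and $\h'=t^{-1}\h\calo_{X'}$. It is a datum by \ref{facts}(A), and its locus $\Sigma'$ lies over $\Sigma$. A {\em solution} is a permissible sequence that ends with an empty locus. These notions commute with localization and completion.

We attach to $\cD$ an integer $b\ge2$ that satisfies Lemma \ref{finite}(2) for $d=\dim X$ and all the $P_j$. The same $b$ serves for transforms and completions.
\end{parrafo}

\begin{theorem}\label{pres}
Let $\cD$ be a datum on $X=\Spec A$, where $A$ is complete local with residue field $k$ and closed point $o\in\Sigma$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\cD$ is plain and $A$ contains a field;
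\item[(b)] $k$ has characteristic $p>0$, and $p\in\h^b$.
\end{enumerate}
Then there is a weighted family $\cG$ on some $\widetilde W=\Spec k[[x_1,\dots,x_n]]$, with $\dim L\le D'(o)$, such that $\cD$ and $\cG$ have the same permissible sequences, and $\Sigma'=\Sing\cG'$ as reduced schemes after each of them.
\end{theorem}

\begin{proof}
{\em Two ambient spaces.} In case (a), embed $X$ in $W=\widetilde W=H=\Spec k[[x]]$, and read ``congruent'' below as ``equal''.

In case (b), let $\Lambda$ be a Cohen ring of $k$. Present $A$ as a quotient of $\Lambda[[x_1,\dots,x_n]]$ so that $h=x_1$ generates $\h$. For a suitable $a$ we have $X\subset W:=V(p-ah^b)$. Put $\widetilde W=V(p)$ and $H=V(p,h)$. These three schemes are regular. Blow up $\Spec\Lambda[[x]]$ repeatedly at regular centers in the strict transforms of $H$. With $p'=p/\eps$ and $h'=h/\eps$, near $H'$ we have
\[
H'=V(p',h'),\qquad\widetilde W'=V(p'),\qquad W'=V(p'-a\eps^{b-1}h'^{\,b}).
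\]
Thus $\calo_{W'}/\langle h'^{\,b}\rangle=\calo_{\widetilde W'}/\langle h'^{\,b}\rangle$. Call functions $f$ on $W'$ and $\tilde f$ on $\widetilde W'$ {\em congruent} if they have the same image in this ring.

At $y\in H'$ the graded rings of $W'$ and $\widetilde W'$ are identified, because $b\ge 2$. Two congruent functions have the same order and initial form as soon as one of them has order less than $b$. If both have order at least $m$ along the next center, with $m\le b$, their quotients by $t^m$ are again congruent. To see this, lift $f$ to the $m$-th power of the ideal of the center in the common ambient space, and divide by $t^m$.

{\em The family.} Fix a member, with ideal $I$ in $W$, and fix a monomial order. Let $\mathfrak N\subset\mathbb N^n$ be the set of leading exponents of the ideal of its tangent cone. Let $\alpha$ run through the minimal elements of $\mathfrak N$, so that $|\alpha|<b$. Choose $f_\alpha\in I$ whose initial forms are the reduced Gr\"obner basis, and congruent elements $\tilde f_\alpha\in k[[x]]$.

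Divide the higher order terms of each $\tilde f_\alpha$ by the $\tilde f_\beta$, degree by degree. Subtract the resulting combination from $\tilde f_\alpha$, and a congruent combination of the $f_\beta$ from $f_\alpha$. The initial forms are unchanged, and now
\[
\tilde f_\alpha=x^\alpha+\sum_{\gamma\notin\mathfrak N}c_{\alpha\gamma}x^\gamma .
\]
Hence
\begin{equation}\label{normal}
\Delta^\alpha\tilde f_\alpha=1,\qquad\Delta^\gamma\tilde f_\alpha=0\quad\text{for }\gamma\in\mathfrak N\setminus\{\alpha\}.
\end{equation}
Let $\cG$ consist of the pairs $(\tilde f_\alpha,|\alpha|)$ for all the members, together with $(h,1)$ in case (b). The space $L$ acts on the tangent cone of $X$, so $\dim L\le D'(o)$.

{\em The loci agree.} Consider a sequence permissible for both $\cD$ and $\cG$. By induction it suffices to show that $\Sigma'=\Sing\cG'$. Both sets lie in $H'$. The transforms $f'_\alpha$ and $\tilde f'_\alpha$ are congruent, so Proposition \ref{std}, applied on $W$, gives $\Sing\cG'\subset\Sigma'$.

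Suppose that $y\in\Sigma'\setminus\Sing\cG'$. For some member, which we now call $X$, there is an $\alpha$ with $m:=\ord_y\tilde f'_\alpha<|\alpha|$. Choose $\alpha$ with $m$ minimal. Write $K[V_1,\dots,V_{n'}]$ for the graded ring of $W'$ at $y$, and $J$ for the ideal of $C_{X',y}$.

Lemma \ref{taylor}, applied on $\widetilde W'$, induces a graded automorphism of $K[V,\xi]$. Let $M$ be the image of $JK[V,\xi]$. Then $K[V,\xi]/M$ has Hilbert series $H_{X',y}/(1-q)^n$. By (\ref{normal}), each $\Psi(\tilde f'_\beta)$ has order at most $|\beta|<b$. So $\tilde f'_\beta$ and $f'_\beta$ have the same initial form, and the initial form of $\Psi(\tilde f'_\beta)$ lies in $M$.

If $|\beta|\le m$, the minimality of $m$ shows that this form has degree $|\beta|$. Modulo $V$ it is the value at $y$ of
\[
\theta_\beta=\sum_{|\gamma|=|\beta|}\Delta^\gamma\tilde f_\beta\ \xi^\gamma\in k[[x]][\xi].
\]
At $o$ the $\theta_\beta$ are the Gr\"obner basis. By Nakayama's lemma, the $\xi^\gamma$ with $\gamma\notin\mathfrak N$ generate each graded piece of $k[[x]][\xi]/\langle\theta_\beta\rangle$. So in degrees at most $m$, the ring $K[V,\xi]/M$ is spanned by the monomials $V^\delta\xi^\gamma$ with $\gamma\notin\mathfrak N$.

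By (\ref{normal}), the initial form of $\Psi(\tilde f'_\alpha)$ is a non-trivial linear relation among these monomials in degree $m$. Their generating series is $H_{X,o}/(1-q)^{n'}$. Therefore
\[
(1-q)^{n'}H_{X',y}<(1-q)^nH_{X,o}.
\]
Since $X'\subset W'$ and $X\subset W$ have the same codimension, $P_{X'}(y)<P_X(o)$. This contradicts $y\in\Sigma'$.
\end{proof}

\section{From complete local rings to schemes}

The local solutions found so far need not agree on overlaps. We avoid patching them by the localization argument of Hironaka \cite[Chapter IV]{H64} and Temkin \cite{T}.

\begin{parrafo}\label{adm}
From now on, until \ref{pftwo}, we fix $r$ and assume SPM($r$). Let RES($s$) be the statement that every integral scheme of dimension at most $s$ can be made regular by blow ups at regular centers in the successive singular loci.

Call a datum on $X$ {\em admissible} if $D'\le r$ on $\Sigma$ and one of the following holds:
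\begin{itemize}
\item RES($r$) is true;
\item $X$ is reduced, $P_0\ne1$, and RES($\dim X-1$) is true.
\end{itemize}
The second option serves only to prove RES($r$) in \ref{res}. In both cases RES($\dim\Sigma$) holds. In the first this follows from \ref{stable}, and in the second $\Sigma$ is nowhere dense. By \ref{stable}, admissibility is preserved by transforms, by completion at a point of $\Sigma$, and by adding members or an ideal $\h$.
\end{parrafo}

\begin{lemma}\label{loc}
Let $\cD$ be admissible. Assume that, for each $\eta\in\Sigma$, every permissible transform of the datum induced on $\Spec\widehat\calo_{X,\eta}$, whose locus lies over the closed point, has a solution. Then $\cD$ has a solution.
\end{lemma}

\begin{proof}
Choose a permissible sequence $X'\to X$ for which the closed image $S\subset X$ of $\Sigma'$ is minimal. Suppose that $S\neq\emptyset$, and let $\eta$ be a generic point of $S$. After base change to $\widehat\calo_{X,\eta}$ the locus lies over the closed point, so there is a solution. We may take its centers to be integral.

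The first center is a closed subscheme of the fiber $X'_\eta$. Its closure $Y\subset\Sigma'$ is regular at all points over $\eta$. Resolve $Y$ by RES($\dim\Sigma'$). The strict transforms of $Y$ stay in the loci, which are closed, so these blow ups are permissible. Their centers lie over $\overline{\{\eta\}}\setminus\{\eta\}$, so they do not affect the base change. Now blow up the regular transform of $Y$. This induces the first step of the local solution.

Treat the remaining steps in the same way. At the end the locus maps into $S\setminus\{\eta\}$, which contradicts minimality.
\end{proof}

\begin{corollary}\label{solv}
An admissible datum has a solution if it is plain and $X$ contains a field. It also has one if $p\in\h^b$ for some prime number $p$.
\end{corollary}

\begin{proof}
Theorems \ref{pres} and \ref{core} give the hypothesis of Lemma \ref{loc}.
\end{proof}

\section{The case of mixed characteristic}

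In this section we solve every plain admissible datum (Theorem \ref{all}). We need a bound on how far a permissible sequence can go, and Lemma \ref{follow} provides it.

\begin{parrafo}
Let $\Lambda$ be a Cohen ring with residue field $k$ of characteristic $p>0$. Let $\cD$ be a plain datum on $X\subset W$, where $W$ is $\Spec\Lambda[[x_1,\dots,x_n]]$, or is obtained from it by blow ups at regular centers. Permissible sequences are performed on $W$ too.

Say that an ideal $J\subset\calo_W$ {\em follows} $\cD$ if $J\calo_{W'}\subset\cE$ for every permissible sequence $W'\to W$. A sum of such ideals follows $\cD$, and so does the ideal of any member. If $J$ follows $\cD$, then $\cE^{-1}J\calo_{W'}$ follows the transform of $\cD$, and hence so does $J\calo_{W'}$.
\end{parrafo}

\begin{lemma}\label{follow}
Let $W=\Spec\Lambda[[x]]$ and $\Sigma\ne\emptyset$. Let $T\not\subset\Sigma$ be a reduced member on which $p$ is either zero or a non-zero divisor. Then $\cD$ is followed by an ideal that vanishes on no component of $T$.
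\end{lemma}

\begin{proof}
All permissible centers are nowhere dense in the transforms $T'$ of $T$. Indeed, if $T$ is singular they lie in the singular locus of $T'$. If $T$ is regular, it is irreducible and its generic point is not in $\Sigma$.

It suffices to find $J$ with $J\calo_{T'}\subset\cE\calo_{T'}$ for all permissible sequences. To see this, suppose by induction that $J'=\cE^{-1}J\calo_{W'}$ is an ideal, and blow up the next center $Y$. Then $J'\calo_{T''}\subset t\calo_{T''}$ and $T''\to T'$ is surjective. So $J'$ vanishes on the reduced scheme $Y$, and the induction continues.

\smallskip
{\em Case 1: $T$ is singular.} We argue as in N\'eron's smoothening. If $p=0$ on $T$, replace $W$ by $\Spec k[[x]]$. Let $c$ be the codimension of $T$, and let $\mathfrak q$ be a minimal prime of $I_T$. There are derivations $\partial_1,\dots,\partial_c$ of $\calo_W$, and $f_1,\dots,f_c\in I_T$, with $\det(\partial_if_j)\notin\mathfrak q$. For $k[[x]]$ this is Nagata's Jacobian criterion \cite[Theorem 30.10]{Mat}. For $\Lambda[[x]]$, the quotient by $\mathfrak q$ is finite and generically \'etale over a power series ring in $n-c$ variables over $\Lambda$. Its module of continuous differentials then has rank $n-c$, so the Jacobian matrix has rank $c$.

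On any $W'$ the derivations $\partial'_i=\eps\partial_i$ are regular. Let $Q'\subset\calo_{T'}$ be generated by the determinants $\det(\partial_i'g_j)$ with $g_j\in I_{T'}$. It is enough to take the $g_j$ from a set of generators.

At a point of the next center $Y$, take a minimal standard basis of $I_{T'}$ as in \ref{facts}(C). Since $T'$ is singular there, fewer than $c$ of its elements have order one. If $g$ in this basis has order $\nu$, then
\[
t\partial_i'(g/t^\nu)\equiv t^{1-\nu}\partial_i'g\pmod{I_{T''}}.
\]
Each non-zero determinant involves some $g$ with $\nu\ge2$. Hence $Q'\calo_{T''}\subset tQ''$. By induction $\det(\partial_if_j)\in\cE\calo_{T'}$ for every permissible sequence. Let $J$ be generated by one such determinant for each $\mathfrak q$.

\smallskip
{\em Case 2: $T$ is regular.} Let $\eta$ be its generic point. Some member, which we call $X$, with polynomial $P$, has $P_X(\eta)\ne P$. If $T\not\subset X$, take $J=I_X$.

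Otherwise let $\p\subset\calo_X$ define $T$. Let $\rho_i$ be the rank of the $\calo_T$-module $M_i=\p^i/\p^{i+1}$, and write
\[
P/(1-q)^{\dim\calo_{X,\eta}}=\sum\rho_i'\,q^i .
\]
Fix $m$ with $\rho_m\ne\rho'_m$. Let $F_i$ be the $\rho_i$-th Fitting ideal of $M_i$, and set $Q=\prod_{i\le m}F_i\ne0$. Define $Q'$ in the same way on each transform. We show that $Q\calo_{T'}\subset tQ'$ for one permissible blow up. The argument applies at every stage, so the preimage $J$ of $Q$ in $\calo_W$ is as required.

We claim that if $y\in\Sigma$ and $M_0,\dots,M_{i-1}$ are free at $y$, then
\begin{equation}\label{rank}
\dim M_i\otimes k(y)=\rho_i'.
\end{equation}
Write $\m=\langle w\rangle+\p$ in $\calo_{X,y}$, where $w$ lifts a regular system of parameters of $\calo_{T,y}$. For $l<i$ the sequence $w$ is regular on $M_l$, so $\langle w\rangle^a\p^l\cap\p^{l+1}=\langle w\rangle^a\p^{l+1}$. By induction on $l$ we get $\p^l\cap\m^a=\m^{a-l}\p^l$ for $l\le i$ and $a\ge l$. Filtering $\calo_{X,y}/\m^{a+1}$ by the powers of $\p$, for $a\le i$, now gives
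\[
(1-q)^{\dim\calo_{T,y}}H_{X,y}\equiv\sum_l\dim(M_l\otimes k(y))\,q^l\pmod{q^{i+1}}.
\]
This proves (\ref{rank}).

Let $y$ lie in a permissible center $Y$. By (\ref{rank}), there is a first $i\le m$ such that $M_i$ is not free at $y$. By (\ref{rank}) again, $M_i\otimes\calo_Y$ has constant fiber dimension near $y$, so it is free there.

Write $M_i=S_i/K_i$, where $S_i=I_T^i/I_T^{i+1}$ is free and $K_i$ is the image of $I_X\cap I_T^i$. Then $K_i$ is generated at $y$ by part of a basis of $S_i$, say $\phi_1,\dots,\phi_a$, and by elements $\psi\in I_YS_i$. Here $a<\operatorname{rank}K_i$, since $M_i$ is not free. Each $\psi$ is the class of an element of $I_X\cap I_YI_T^i$.

After blowing up, division by $t^i$ identifies the pull back of $S_i$ with $S_i'$. The module $K_i'$ contains the $\phi$'s and all the $\psi/t$. Now $F_i$ is generated by the minors of size $\operatorname{rank}K_i$ of the matrix of these generators, and each minor involves some $\psi$. So $F_i\calo_{T'}\subset tF_i'$. For the other indices the same identification gives $F_l\calo_{T'}\subset F_l'$. Hence $Q\calo_{T'}\subset tQ'$.
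\end{proof}

\begin{theorem}\label{all}
Let $\cD$ be a plain admissible datum on $X$, and let $T\subset X$ be closed. There is a permissible sequence after which the strict transform of $T$ does not meet the locus. In particular, taking $T=X$, the datum has a solution.
\end{theorem}

\begin{proof}
We use induction on $\delta=\dim T$, starting with $T=\emptyset$.

{\em Reductions.} Treating one component at a time, we may assume that $T$ is integral and meets $\Sigma$. Add $T$ as a member, with the highest value of $P_T$ on $\Sigma$ as its polynomial. A solution of the enlarged datum lowers this value. By Lemma \ref{finite}(1), it therefore suffices to solve a plain admissible datum which has an integral member $T$ of dimension at most $\delta$.

We apply Lemma \ref{loc}. Replace $X$ by the spectrum of a complete local ring $A$. Then $T$ is reduced, and each prime number is either zero or a non-zero divisor on it. We must solve a permissible transform $\cD_0$ whose locus lies over the closed point.

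If $A$ contains a field, Corollary \ref{solv} applies. If $T\subset\Sigma$, then $T$ is regular and its strict transform is the locus of $\cD_0$, and we blow it up. Otherwise embed $X$ in $W=\Spec\Lambda[[x]]$, and take $J$ as in Lemma \ref{follow}.

{\em Making $p$ divisible.} We construct transforms $\cD_i$ on schemes $W_i$, starting with $\cD_0$. Let $T_i$ be the transform of $T$, and let $\cE$ be the exceptional ideal of $W_i\to W$. The ideal
\[
J_i=\cE^{-1}J\calo_{W_i}+I_{T_i}
\]
follows $\cD_i$, and $V(J_i)$ is nowhere dense in $T_i$. By induction on $\delta$ there is a permissible sequence $W_{i+1}\to W_i$, with exceptional ideal $\cE_i$, after which the strict transform of $V(J_i)$ misses the locus.

Near the locus we then have $V(J_i\calo_{W_{i+1}})\subset V(\cE_i)$, so a power of $\cE_i$ lies in $J_i\calo_{W_{i+1}}$ there. Hence {\em a power of $\cE_i$ follows $\cD_{i+1}$}. In particular all later centers lie over $V(\cE_i)$.

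As $V(\cE_0)$ lies over the closed point, some power $p^N$, with $N\ge1$, follows $\cD_1$. Put $l=Nb$. On $W_{l+1}$ we have
\[
p^N\in\cE_1\cdots\cE_l ,
\]
and each of these $l$ factors vanishes on every component of the divisor $V(\cE_l)$. So $p$ has order at least $b$ along each of these components. Since $W_{l+1}$ is regular, $\h=\sqrt{\cE_l}$ is invertible and $p\in\h^b$. Moreover, some power $\h^M$ follows $\cD_{l+1}$.

{\em Finitely many truncated problems.} Add the restriction of $\h$ to $\cD_{l+1}$, and solve the resulting datum by Corollary \ref{solv}. The sequence obtained is permissible for $\cD_{l+1}$. At its end the transform $\h'$ is the unit ideal along the locus of the plain datum. In other words, near that locus the exceptional ideal of the sequence equals the pull back of $\h$.

The $b$-th power of this pull back still contains $p$, so the step can be repeated with it. After $M$ steps, the exceptional ideal over $W_{l+1}$ equals the pull back of $\h^M$ near the locus. If the locus were not empty, we could blow up one of its closed points. As $\h^M$ follows $\cD_{l+1}$, we would get $\h^M\calo\subset t\,\h^M\calo$ on the new exceptional divisor. This is impossible for an invertible ideal.
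\end{proof}

\section{Proofs of the results in the Introduction}

\begin{parrafo}\label{res}
(Proof of Theorem \ref{HS}.)
We first prove RES($s$) for $s\le r$, by induction. The case $s=0$ is trivial. Let $X$ be integral and singular, of dimension $s$, and let $P$ be the highest value of $P_X$. Then $P\ne1$ and $D'\le s$, so $(X,P)$ is a plain admissible datum by RES($s-1$). Theorem \ref{all} eliminates $P$. By Lemma \ref{finite}(1), repeating this makes $X$ regular.

Thus RES($r$) holds. In the setting of Theorem \ref{HS}, the datum $(X,P)$ is therefore admissible by \ref{stable}, and Theorem \ref{all} solves it. \qed
\end{parrafo}

\begin{parrafo}
(Proof of Theorem \ref{main}.)
(1) Let $e$ be the highest multiplicity, and let $P$ be the highest value of $P_X$ on $\Max\mult_X$. Since $P(1)=e$, the level set of $P$ is a closed subset of $\Max\mult_X$. On it $D'\le D\le r$. By Theorem \ref{HS}, the value $P$ is eliminated by blow ups at normally flat centers of multiplicity $e$.

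At the remaining points of multiplicity $e$ the polynomial is smaller than $P$, and $D\le r$ still holds by \ref{stable}. So we may repeat the argument. By Lemma \ref{finite}(1), after finitely many steps no point of multiplicity $e$ remains.

(2) Shrink $X$ so that $x$ has the highest multiplicity. Apply (1) to $\Spec\calo_{X,x}$, and extend the centers one at a time by taking closures. The singular locus of each closure has a closed image in $X$ that misses $x$. The same holds for the final set of points of multiplicity $e(x)$. Removing these images gives the required neighborhood. \qed
\end{parrafo}

\begin{parrafo}\label{pftwo}
(Proof of Corollary \ref{two}.)
We check SPM($2$). By \cite{CJS} (Theorem 0.1 of the arXiv version), a reduced excellent scheme of dimension at most two becomes regular after finitely many blow ups at regular normally flat centers. Let $Z$ be pure dimensional of dimension at most two, with highest multiplicity $e$. Apply that theorem to $Z_{red}$, and finish by blowing up all connected components.

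The centers are equimultiple for the transforms of $Z_{red}$. By semi-continuity they are equimultiple for each irreducible component, and hence for the transforms of $Z$. So each connected component of a center is either included in the locus of multiplicity $e$ or disjoint from it. Omitting those of the second kind changes nothing near that locus, and leaves a simplification of $Z$. \qed
\end{parrafo}

\begin{parrafo}
(Proof of Proposition \ref{opt}.)
Let $Z$ be pure dimensional of dimension $s\le r$. Put $m=d-s$ and
\[
X=V(v_0v_1\cdots v_m)\subset Z\times\mathbb A^{m+1}.
\]
The multiplicity of $X$ is the sum of those of the $m+1$ subschemes $V(v_i)$, which meet in $Z=Z\times0$. So $\Max\mult_X=\Max\mult_Z$. At these points $D$ is the same for $X$ and for $Z$, hence at most $r$. By assumption $X$ has a simplification.

After blow ups at centers in the transforms of $Z$, the strict transforms of the $V(v_i)$ still meet exactly in the transform $Z'$. Near $Z'$, the scheme $X'$ is locally $V(v_0'\cdots v_m')\subset Z'\times\mathbb A^{m+1}$. So the two top loci agree at every stage, and the simplification of $X$ induces one of $Z$. \qed
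\end{parrafo}

\end{document}
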